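\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Mab}{M_{\mathrm{sc,ab}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Moy--Prasad lattice, a finite quadric, and the twist of Yu's construction}
\author{Claude}
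\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fintzen, Kaletha, and Spice that provides the sign character by which Yu's construction of supercuspidal representations is twisted. The character is obtained in one step, as the sign of the permutation action on a quadric in the reduction of a Moy--Prasad lattice. Its values on tame maximal tori are read off from a pairing attached to each root and from three computations over finite fields. The proof works under the original hypotheses, in particular in every odd residual characteristic, and requires no cohomology, no theory of the spinor norm, and no Weil representation.
\end{abstract}

\tableofcontents

\section{Introduction}

Yu's construction \cite{Yu01} of supercuspidal representations of a tame reductive group over a non-archimedean local field $F$ is now commonly used together with a quadratic twist. The twist is due to Fintzen, Kaletha, and Spice \cite{FKS23}, who showed that it repairs two intertwining statements of Yu and clears the Harish-Chandra character formula of unwanted signs. It has since been used in the reduction of Hecke algebras to depth zero \cite{AFMO} and in the study of the local Langlands correspondence \cite{CF26}.

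The twist comes from one existence statement, \cite[Theorem 3.4]{FKS23}, recalled below as Theorem \ref{thm:main}. Its input is a twisted Levi subgroup $M$ of an adjoint group $G$, a point $x$ in the building of $M$, and a good element $X$ of depth $-r$. Each tame maximal torus of $M$ whose building contains $x$ carries five explicit signs $\epsilon_{\sharp,x}$, $\epsilon_{\flat,0}$, $\epsilon_{\flat,1}$, $\epsilon_{\flat,2}$, $\epsilon_f$. The theorem says that one character $\epsilon_x^{G/M}$ of $M(F)_x$ restricts to their product on all of these tori at once.

Our result is a short proof of this theorem, based on the following formula. Let $V$ be the sum of the weight spaces in $\Lie(G)$ for the non-trivial weights of the center $Z_M$ of $M$, and let $L\subset V(F)$ be the Moy--Prasad lattice of depth $r/2$ at $x$. Rescaling the symplectic form $\pair{X}{[-,-]}$ on each weight space produces an $M$-invariant quadratic form $Q$ that is integral on $L$. If $\nu$ is a non-square in the residue field, then
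\begin{equation}\label{eq:intro}
\epsilon_x^{G/M}(m)=\text{the sign of $m$ as a permutation of }
\{Y\in L/\fp_FL \mid Q(Y)=\nu\}.
\end{equation}
The right side is plainly a character and involves no torus, so all that remains is to evaluate it.

Before explaining the evaluation, let us compare with earlier work. In \cite[\S5]{FKS23} the character is a product of three factors, built from determinants on Moy--Prasad quotients, from Galois hypercohomology, and from a spinor norm. That proof takes its invariant quadratic form from Kottwitz \cite{Kot16}, with a separate argument when the residual characteristic divides a ratio of squared root lengths. It concludes by regrouping the roots, since the three factors do not match the five signs individually. A remark at the end of \cite[\S5.5]{FKS23} observes that each factor can be written as a spinor norm.

Two recent papers explain the character through Weil representations. When $Z_M$ has no ramified symmetric weights, Takaya \cite{Tak26} splits the Moy--Prasad quotient of depth $r/2$ into pieces of general linear and unitary type, and recovers the twist by comparing Heisenberg--Weil representations. Fintzen and Kaletha \cite{FK26} treat the general case by means of double covers and the Fourier--Weil representation, starting from the same symplectic space $V$. Their comparison with the usual Weil representation, as stated for tori in their introduction, features the spinor norm on a quotient of a rescaled lattice chain. The sign in \eqref{eq:intro} is also a spinor norm in disguise (Remark \ref{rem:spinor}), and we claim no priority for the idea that one spinor norm should suffice. Our contribution is the direct and elementary proof.

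Two observations make this proof short. First, since $Q$ is defined through $X$, its invariance is evident, and no invariant form on $\Lie(G)$ is needed. Second, we reduce the whole lattice $L$, not one of its graded pieces, and allow the reduced form to be degenerate. On the root line of $\alpha$ this form detects exactly the jumps of the filtration in an interval $[r/2,r/2+\delta]$, where $\delta$ depends only on $\alpha|_{Z_M}$. If $\alpha$ is not ramified symmetric, a jump at the left endpoint gives $\epsilon_{\sharp,x}$ and the other jumps give $\epsilon_{\flat,0}$. If $\alpha$ is ramified symmetric, the jump at the midpoint gives $\epsilon_f\epsilon_{\flat,1}$ and the other jumps give $\epsilon_{\flat,2}$. Thus the five signs appear in the form in which they are defined.

Some ingredients are borrowed. Equation \eqref{eq:depth}, Lemma \ref{lem:c}, and Corollary \ref{cor:odd} are in \cite[\S\S5.4, 5.6]{FKS23}, and we include their proofs. The scalars of Lemma \ref{lem:c} serve in \cite[\S5.5]{FKS23} to compare the symplectic and quadratic forms, whereas we use them to define the latter. The toral invariant enters our computation much as it enters theirs. Reading a quadratic character as the sign of a permutation is an idea of Zolotarev \cite{Zol72}. Apart from textbook algebra, the proof depends only on the standard properties of Moy--Prasad filtrations listed in \S\ref{sec:notation}.

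\section{Notation}\label{sec:notation}

Throughout, $F$ is a non-archimedean local field with ring of integers $O_F$, maximal ideal $\fp_F$, and residue field $k$ of odd characteristic $p$. The valuation $\ord$ on a separable closure $\bar F$ satisfies $\ord(F^\times)=\Z$. Put $\Gamma=\Gal(\bar F/F)$ and $\Sigma=\Gamma\times\{\pm1\}$. A reductive group is \emph{tame} if it splits over a tamely ramified extension. For a finite extension $k'/k$, the quadratic character of $k'^\times$ is $\sgn_{k'}$. When $k'$ is given as a quadratic extension of an intermediate field, $k'^1$ is its group of elements of norm one, which is cyclic of even order, and $\sgn_{k'^1}$ is the quadratic character of that group.

Let $\alpha$ be a non-trivial algebraic character of a tame $F$-torus. The fields of definition of $\alpha$ and of $\{\pm\alpha\}$ are $F_\alpha$ and $F_{\pm\alpha}$. The residue field of $F_\alpha$ is $k_\alpha$, and the ramification degree of $F_\alpha/F$ is $e_\alpha$, which is prime to $p$. We call $\alpha$ \emph{asymmetric} if $F_\alpha=F_{\pm\alpha}$. Otherwise $F_\alpha/F_{\pm\alpha}$ is quadratic, with non-trivial automorphism $\sigma_\alpha$, and $\alpha$ is \emph{unramified symmetric} or \emph{ramified symmetric} according to the type of this extension. The last case occurs exactly when an element of the inertia group negates $\alpha$. In that case $F_\alpha$ is generated over $F_{\pm\alpha}$ by the square root of a uniformizer, so
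\begin{equation}\label{eq:odd}
e_\alpha\ord(y)\text{ is odd whenever }y\in F_\alpha^\times\text{ and }\sigma_\alpha y=-y.
\end{equation}
Moreover, the quadratic character $\kappa_\alpha$ of $F_{\pm\alpha}^\times$ that kills the norms from $F_\alpha$ is then given on units by $\sgn_{k_\alpha}$.

Let $G$ be a tame connected adjoint $F$-group with Lie algebra $\fg$, and let $G_{\mathrm{sc}}$ be its simply connected cover. For a maximal torus $T$ and a root $\alpha\in R(T,G)$, we identify the root line $\fg_\alpha$ with the corresponding line in $\Lie(G_{\mathrm{sc}})$, and we compute all brackets in $\Lie(G_{\mathrm{sc}})$. There $H_\alpha=d\alpha^\vee(1)$ is non-zero, so $[Y,Z]/H_\alpha$ is a well-defined scalar for $Y\in\fg_\alpha$ and $Z\in\fg_{-\alpha}$. The \emph{toral invariant} \cite[\S4.1]{Kal15} of a ramified symmetric root is
\[
f_{(G,T)}(\alpha)=\kappa_\alpha\bigl([Y,\sigma_\alpha Y]/H_\alpha\bigr)
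\qquad\text{for any }0\ne Y\in\fg_\alpha(F_\alpha).
\]
Let $\ell(\alpha^\vee)\in\{1,2,3\}$ be the squared length of $\alpha^\vee$, normalized to be $1$ on the shortest coroots of each irreducible component, and let $\ell_{p'}(\alpha^\vee)$ be its prime-to-$p$ part.

Let $M\subset G$ be a tame twisted Levi subgroup. Its center $Z_M$ is a torus. We write $\Mab$ for the abelianization of the preimage $M_{\mathrm{sc}}$ of $M$ in $G_{\mathrm{sc}}$. Fix a point $x$ of the enlarged building $\cB(M,F)$, viewed inside $\cB(G,F)$. We use the following standard facts; see \cite[\S3]{MP94}, \cite[\S1.4]{Adl98}, and \cite[\S\S1--2]{Yu01}.
\begin{enumerate}
\item The stabilizer $M(F)_x$ preserves each lattice $\fg(F)_{x,t}$, and $M(F)_{x,0+}$ is a pro-$p$ group. There is a tame maximal torus $T\subset M$ with $x\in\cB(T,F)$.
\item Let $T$ be any such torus, and let $E/F$ be a finite tame Galois extension that splits it. The filtration $\fg(E)_{x,t}$ is Galois stable and is the direct sum of its intersections with $\Lie(T)$ and the root lines. Its intersection with $\fg(F')$ is $\fg(F')_{x,t}$ for $F\subset F'\subset E$.
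\item Let $(X_\alpha)$ be a Chevalley system for $T$ over $E$. There is $v\in X_*(T)\otimes\R$ such that $yX_\alpha\in\fg(E)_{x,t}$ if and only if $\ord(y)+\pair{\alpha}{v}\ge t$.
\end{enumerate}
We call $d(yX_\alpha)=\ord(y)+\pair{\alpha}{v}$ the \emph{depth} of $yX_\alpha$. It is Galois invariant. Since $[X_\alpha,X_{-\alpha}]=\pm H_\alpha$, we have
\begin{equation}\label{eq:depth}
\ord\bigl([Y,Z]/H_\alpha\bigr)=d(Y)+d(Z)
\qquad\bigl(Y\in\fg_\alpha(E),\ Z\in\fg_{-\alpha}(E)\bigr).
\end{equation}
The depths of the non-zero elements of $\fg_\alpha(F_\alpha)$ form a coset of $e_\alpha^{-1}\Z$, denoted by $\ord_x(\alpha)$.

\section{Statement of Theorem \ref{thm:main}}\label{sec:statement}

Keep $G$, $M$, and $x$ as above. For a tame maximal torus $T\subset M$ put $R=R(T,G)\smallsetminus R(T,M)$. For $\alpha\in R$ put $\alpha_0=\alpha|_{Z_M}$ and $e(\alpha/\alpha_0)=e_\alpha/e_{\alpha_0}$. The characters $\alpha_0$ make up the set $R_0$ of non-trivial weights of $Z_M$ on $\fg$.

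Suppose given $r\in\R$ and an element $X\in\Lie^*(\Mab)(F)$ that is \emph{good}, meaning that $\ord\pair{X}{H_\alpha}=-r$ for every such $T$ and every $\alpha\in R$. Put $s=r/2$.

Now let $x\in\cB(T,F)$, and let $\gamma$ lie in the maximal bounded subgroup $T(F)_{\mathrm b}$ of $T(F)$. Write $u_\alpha\in k_\alpha^\times$ for the residue of $\alpha(\gamma)$. For symmetric $\alpha$ we have $\sigma_\alpha(\alpha(\gamma))=\alpha(\gamma)^{-1}$, so $u_\alpha\in k_\alpha^1$ in the unramified case and $u_\alpha=\pm1$ in the ramified case. Let $R'\subset R$ consist of the roots that are not ramified symmetric, and for $\alpha\in R'$ put
\[
\sgn_\alpha(\gamma)=
\begin{cases}
\sgn_{k_\alpha}(u_\alpha)&\text{if $\alpha$ is asymmetric,}\\
\sgn_{k_\alpha^1}(u_\alpha)&\text{if $\alpha$ is unramified symmetric.}
\end{cases}
\]
Let $R_\gamma\subset R$ consist of the ramified symmetric roots with $u_\alpha=-1$.

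\begin{dfn}[{\cite[Definition 3.1]{FKS23}}]\label{dfn:five}
Put
\begin{align*}
\epsilon_{\sharp,x}(\gamma)&=\prod_{\substack{\alpha\in R'/\Sigma\\ s\in\ord_x(\alpha)}}\sgn_\alpha(\gamma),\\
\epsilon_{\flat,0}(\gamma)&=\prod_{\substack{\alpha\in R'/\Sigma,\ e(\alpha/\alpha_0)\text{ odd}\\ \alpha_0\text{ ramified symmetric}}}\sgn_\alpha(\gamma),\\
\epsilon_{\flat,1}(\gamma)&=\prod_{\alpha\in R_\gamma/\Gamma}(-1)^{[k_\alpha:k]+1}\sgn_{k_\alpha}\bigl(e_\alpha\ell_{p'}(\alpha^\vee)\bigr),\\
\epsilon_{\flat,2}(\gamma)&=\prod_{\alpha\in R_\gamma/\Gamma}\sgn_{k_\alpha}(-1)^{(e(\alpha/\alpha_0)-1)/2},\\
\epsilon_f(\gamma)&=\prod_{\alpha\in R_\gamma/\Gamma}f_{(G,T)}(\alpha),
\end{align*}
and $\epsilon_\flat=\epsilon_{\flat,0}\epsilon_{\flat,1}\epsilon_{\flat,2}$. The exponents in $\epsilon_{\flat,2}$ are integers by Corollary \ref{cor:odd}.
\end{dfn}

\begin{thm}[{\cite[Theorem 3.4]{FKS23}}]\label{thm:main}
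The group $M(F)_x/M(F)_{x,0+}$ has a character $\epsilon_x^{G/M}$ with values in $\{\pm1\}$ such that
\[
\epsilon_x^{G/M}(\gamma)=\epsilon_{\sharp,x}(\gamma)\,\epsilon_\flat(\gamma)\,\epsilon_f(\gamma)
\]
for all tame maximal tori $T\subset M$ with $x\in\cB(T,F)$ and all $\gamma\in T(F)_{\mathrm b}$.
\end{thm}

\begin{rem}
At most one character has this property \cite[Corollary 3.6]{FKS23}, so the choices made below do not affect the outcome. The proof does not use this.
\end{rem}

\section{Construction of $\epsilon_x^{G/M}$ and proof of Theorem \ref{thm:main}}
\numberwithin{equation}{subsection}

We first attach a sign to an isometry of a finite quadratic space (\S\ref{sub:quadrics}). The relevant space is built in \S\S\ref{sub:form} and \ref{sub:construction}, and the sign is evaluated on tori in \S\ref{sub:proof}.

\subsection{Sign characters from quadrics}\label{sub:quadrics}

Fix a non-square $\nu\in k^\times$. Quadratic spaces over $k$ are finite-dimensional and may be degenerate.

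\begin{dfn}
For an automorphism $g$ of a quadratic space $(W,Q)$ over $k$, let $\sg(g\,|\,W)$ be the sign of the permutation that $g$ induces on the finite set $Q^{-1}(\nu)$.
\end{dfn}

This sign is multiplicative in $g$. It equals $1$ if $Q=0$, as the set is then empty.

\begin{lem}\label{lem:sum}
For an orthogonal sum $W=W_1\perp W_2$ we have
\[
\sg(g_1\oplus g_2\,|\,W)=\sg(g_1\,|\,W_1)\,\sg(g_2\,|\,W_2).
\]
\end{lem}

\begin{proof}
By multiplicativity and symmetry we may take $g_2=1$. Then $Q^{-1}(\nu)$ is the disjoint union, over $w\in W_2$, of the stable subsets $Q_1^{-1}(\nu-Q_2(w))\times\{w\}$. The subsets indexed by $w$ and $-w$ give the same sign. As $p$ is odd, everything cancels except the contribution of $w=0$.
\end{proof}

\begin{lem}\label{lem:models}
Let $k'/k$ be an extension of degree $n$, and write $\tr=\tr_{k'/k}$.
\begin{enumerate}
\item Let $W=k'\times k'$ and $Q(y,z)=\tr(yz)$, and let $u\in k'^\times$ act by $(y,z)\mapsto(uy,u^{-1}z)$. Then $\sg(u\,|\,W)=\sgn_{k'}(u)$.
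\item Let $k'$ be quadratic over a field $k''\supset k$, with conjugation $y\mapsto\bar y$. Let $W=k'$ and $Q(y)=\tr(\lambda y\bar y)$ with $\lambda\in k''^\times$. Then $\sg(u\,|\,W)=\sgn_{k'^1}(u)$ for $u\in k'^1$ acting by multiplication.
\item Let $W=k'$ and $Q(y)=\tr(\lambda y^2)$ with $\lambda\in k'^\times$. Then $\sg(-1\,|\,W)=(-1)^{n+1}\sgn_{k'}(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), sort the points of $Q^{-1}(\nu)$ by the value $t=yz\in k'$. In (2), sort them by $t=\lambda y\bar y\in k''$. In both cases the possible $t$ form the affine hyperplane $\tr(t)=\nu$, so they are non-zero and odd in number. The points with a given $t$ form a torsor under $k'^\times$ in (1), and under $k'^1$ in (2). A generator of a cyclic group of even order acts on a torsor as a cycle of even length, hence with sign $-1$. This proves (1) and (2).

For (3), consider first a line $kw$ with $Q(w)\ne0$. Here $Q^{-1}(\nu)$ is empty if $Q(w)$ is a square, and consists of two opposite vectors otherwise. Thus $\sg(-1\,|\,kw)=\sgn_k(Q(w))$. Diagonalizing and applying Lemma \ref{lem:sum}, we find that $\sg(-1\,|\,W)$ is $\sgn_k$ of the Gram determinant of any $k$-basis $w_1,\dots,w_n$ of $k'$. With $q=|k|$, that determinant is
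\[
\det\bigl(\tr(\lambda w_iw_j)\bigr)=\Nm_{k'/k}(\lambda)\,\Delta^2,
\qquad \Delta=\det\bigl(w_j^{q^i}\bigr)\ne0.
\]
Raising to the power $q$ permutes the $n$ rows of $\Delta$ cyclically, so $\sgn_k(\Delta^2)=\Delta^{q-1}=(-1)^{n+1}$. Finally, $\sgn_k\circ\Nm_{k'/k}=\sgn_{k'}$.
\end{proof}

\begin{rem}\label{rem:spinor}
By Lemma \ref{lem:sum} and the case of a line, the reflection in an anisotropic vector $w$ has sign $\sgn_k(Q(w))$. For non-degenerate $Q$, therefore, $\sg$ is $\sgn_k$ of the spinor norm. This may well be known, and we shall not need it.
\end{rem}

\subsection{Good elements and quadratic forms}\label{sub:form}

Return to the setting of \S\ref{sec:statement}.

\begin{lem}\label{lem:c}
Let $a\in R_0$. Choose a tame maximal torus $T\subset M$ and $\alpha\in R$ with $\alpha_0=a$. The element
\[
c_a=\pair{X}{H_\alpha}/\ell_{p'}(\alpha^\vee)
\]
does not depend on these choices. It satisfies $\ord(c_a)=-r$, $c_{-a}=-c_a$, and $c_{\sigma a}=\sigma c_a$ for $\sigma\in\Gamma$.
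\end{lem}

\begin{proof}
Fix $T$ and suppose $\alpha_0=\beta_0$, so that $\alpha-\beta\in\Q R(T,M)$. The Weyl-invariant inner product for which each coroot $\alpha^\vee$ has squared length $2\ell(\alpha^\vee)$ identifies $\alpha$ with $\alpha^\vee/\ell(\alpha^\vee)$. Hence $\ell(\beta^\vee)\alpha^\vee-\ell(\alpha^\vee)\beta^\vee$ is a rational combination of coroots of $M$, and maps to zero in the torsion-free group $X_*(\Mab)$.

If $\ell(\alpha^\vee)=\ell(\beta^\vee)$, then $\alpha^\vee$ and $\beta^\vee$ have the same image there, so $\pair{X}{H_\alpha}=\pair{X}{H_\beta}$. Otherwise we use the relation
\[
\ell(\beta^\vee)\pair{X}{H_\alpha}=\ell(\alpha^\vee)\pair{X}{H_\beta}.
\]
By goodness, $\ell(\alpha^\vee)$ and $\ell(\beta^\vee)$ have the same valuation in $F$. Being distinct members of $\{1,2,3\}$, they must both be prime to $p$, so $\ell_{p'}=\ell$ for both. In either case $\alpha$ and $\beta$ give the same $c_a$.

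Any two maximal tori are conjugate under $M(\bar F)$, which fixes $X$ and centralizes $Z_M$, so $c_a$ is independent of $T$. The last assertions follow from goodness, $H_{-\alpha}=-H_\alpha$, and $H_{\sigma\alpha}=\sigma H_\alpha$.
\end{proof}

\begin{cor}\label{cor:odd}
For $a\in R_0$ the number $e_ar$ is an integer, and it is odd if $a$ is ramified symmetric. If $\alpha\in R$ is ramified symmetric, then so is $\alpha_0$, and $e(\alpha/\alpha_0)$ is odd.
\end{cor}

\begin{proof}
The first sentence follows from $c_a\in F_a^\times$ and \eqref{eq:odd}. An element of the inertia group that negates $\alpha$ negates $\alpha_0$. Applying \eqref{eq:odd} to $c_{\alpha_0}\in F_\alpha^\times$ shows that $e_\alpha r=e(\alpha/\alpha_0)\cdot e_{\alpha_0}r$ is odd.
\end{proof}

For $a\in R_0$ put $\delta_a=1/e_a$ if $a$ is ramified symmetric, and $\delta_a=0$ otherwise. Note that $0\le\delta_a\le1/2$. Choose $b_a\in F_{\pm a}^\times$ such that
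\begin{equation}\label{eq:b}
\ord(b_a)=-r-\delta_a,\qquad
b_a\in\Nm_{F_a/F_{\pm a}}(F_a^\times)\ \text{ if $a$ is ramified symmetric.}
\end{equation}
Corollary \ref{cor:odd} makes this possible. If $a$ is ramified symmetric, take the norm of an element of valuation $-(e_ar+1)/(2e_a)\in e_a^{-1}\Z$. If it is not, then $F_{\pm a}$ has value group $e_a^{-1}\Z$, which contains $-r$. We make the choice once in each $\Sigma$-orbit and extend it by $b_{\pm\sigma a}=\sigma b_a$.

Let $V=\bigoplus_{a\in R_0}V_a$ be the sum of the non-trivial weight spaces of $Z_M$ in $\fg$, and write $Y=\sum Y_a$ accordingly. The bracket $[Y_a,Y_{-a}]$ has trivial weight, so it lies in $\Lie(M_{\mathrm{sc}})$ and can be paired with $X$.

\begin{dfn}\label{dfn:Q}
Define a quadratic form on $V$ by
\[
Q(Y)=\sum_{a\in R_0}\frac{b_a}{c_a}\,\pair{X}{[Y_a,Y_{-a}]}.
\]
\end{dfn}

This form is defined over $F$, since its coefficients are $\Gamma$-equivariant. It is $M$-invariant, since $M$ preserves $X$, the bracket, and each $V_a$.

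Now let $T\subset M$ be a tame maximal torus with $x\in\cB(T,F)$. As $X$ kills the root lines of $M$, only brackets of opposite root vectors contribute to $Q$. By the definition of $c_a$,
\begin{equation}\label{eq:Qroots}
Q(Y)=\sum_{\alpha\in R}B_\alpha(Y_\alpha,Y_{-\alpha}),
\qquad\text{where }
B_\alpha(Y,Z)=b_{\alpha_0}\,\ell_{p'}(\alpha^\vee)\,\frac{[Y,Z]}{H_\alpha}.
\end{equation}
The pairings $B_\alpha$ on $\fg_\alpha\times\fg_{-\alpha}$ are $\Gamma$-equivariant and satisfy $B_{-\alpha}(Z,Y)=B_\alpha(Y,Z)$. From \eqref{eq:depth} and \eqref{eq:b} we get
\begin{equation}\label{eq:ordB}
\ord B_\alpha(Y,Z)=d(Y)+d(Z)-2s-\delta_{\alpha_0}.
\end{equation}

\begin{rem}
The sum in \eqref{eq:Qroots} counts each pair $\pm\alpha$ twice. With all $b_a$ replaced by $1$, it would be twice the form of \cite[\S5.4]{FKS23}. This normalization is deliberate: halving $Q$ would turn the factor $e_\alpha$ in $\epsilon_{\flat,1}$ into $e_\alpha/2$.
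\end{rem}

\subsection{Construction of $\epsilon_x^{G/M}$}\label{sub:construction}

Put $L=V(F)\cap\fg(F)_{x,s}$ and $W=L/\fp_FL$. For $Y\in L$, each term of \eqref{eq:Qroots} has valuation at least $-1/2$, by \eqref{eq:ordB}. Since $Q(Y)$ lies in $F$, it lies in $O_F$. Thus $Q$ reduces to a quadratic form on the $k$-vector space $W$, again called $Q$, and $M(F)_x$ acts on $W$ by isometries.

\begin{dfn}\label{dfn:eps}
For $m\in M(F)_x$ put $\epsilon_x^{G/M}(m)=\sg(m\,|\,W)$.
\end{dfn}

This is a continuous character with values in $\{\pm1\}$. It is trivial on the pro-$p$ group $M(F)_{x,0+}$ because $p$ is odd.

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

Let $T\subset M$ be any tame maximal torus with $x\in\cB(T,F)$. For $\alpha\in R$ put
\[
L_\alpha=\{Y\in\fg_\alpha(F_\alpha)\mid d(Y)\ge s\},\qquad W_\alpha=L_\alpha/\fp_FL_\alpha.
\]
Let $K_\alpha$ be the maximal unramified subextension of $F_\alpha/F$. Through its ring of integers, $W_\alpha$ is a $k_\alpha$-vector space. By \eqref{eq:ordB}, the values of $\tr_{F_\alpha/K_\alpha}B_\alpha$ on $L_\alpha\times L_{-\alpha}$ have valuation at least $-1/2$. They lie in $K_\alpha$, so they are integral. Reduction gives a $k_\alpha$-bilinear pairing
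\[
h_\alpha\colon W_\alpha\times W_{-\alpha}\to k_\alpha.
\]

\begin{lem}\label{lem:rank}
Write $\delta=\delta_{\alpha_0}$. The left kernel of $h_\alpha$ is the image of the vectors of depth greater than $s+\delta$. The rank of $h_\alpha$ is
\[
n_\alpha=\bigl|\ord_x(\alpha)\cap[s,s+\delta]\bigr|
=e_\alpha\delta+
\begin{cases}1&\text{if }s\in\ord_x(\alpha),\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Let $Y\in L_\alpha$. If $d(Y)>s+\delta$, then $B_\alpha(Y,Z)$ has positive valuation for all $Z\in L_{-\alpha}$, by \eqref{eq:ordB}, and so does its trace. If $d(Y)\le s+\delta$, take the $Z\in\fg_{-\alpha}(F_\alpha)$ with $B_\alpha(Y,Z)=1$. Then $d(Z)=2s+\delta-d(Y)\ge s$, and $h_\alpha(Y,Z)=[F_\alpha:K_\alpha]=e_\alpha$ is non-zero in $k_\alpha$. This identifies the kernel. Each jump of the filtration in $[s,s+\delta]$ contributes one dimension over $k_\alpha$ to the quotient by the kernel. Finally, $\delta\in e_\alpha^{-1}\Z$, so every coset of $e_\alpha^{-1}\Z$ has exactly $e_\alpha\delta$ points in $(s,s+\delta]$.
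\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma\in T(F)_{\mathrm b}$. Neither side of the asserted identity changes when $\gamma$ is raised to an odd power. A unit of $F_\alpha$ is a unit of $K_\alpha$ times a principal unit, and the $p^N$-th power of a principal unit acts trivially on $W_\alpha$ for large $N$. After replacing $\gamma$ by $\gamma^{p^N}$, we may therefore assume that $\gamma$ acts on each $W_\alpha$ by the scalar $u_\alpha\in k_\alpha^\times$. In particular, it preserves every $k_\alpha$-subspace.

Taking root components identifies $L$ with $\bigoplus_{\alpha\in R/\Gamma}L_\alpha$. By \eqref{eq:Qroots}, $W$ is then an orthogonal sum with one summand for each $\Sigma$-orbit in $R$, namely
\begin{align*}
&W_\alpha\oplus W_{-\alpha},&Q(Y,Z)&=\tr_{k_\alpha/k}\bigl(2h_\alpha(Y,Z)\bigr),&&\text{for asymmetric }\alpha,\\
&W_\alpha,&Q(Y)&=\tr_{k_\alpha/k}\bigl(h'_\alpha(Y,Y)\bigr),&&\text{for symmetric }\alpha.
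\end{align*}
Here $h'_\alpha(Y,Z)=h_\alpha(Y,\sigma_\alpha Z)$, a form of rank $n_\alpha$. Since
\[
\sigma_\alpha\bigl(B_\alpha(Y,\sigma_\alpha Z)\bigr)=B_\alpha(Z,\sigma_\alpha Y),
\]
the form $h'_\alpha$ is Hermitian if $\alpha$ is unramified, and symmetric bilinear if $\alpha$ is ramified. By Lemma \ref{lem:sum} we may treat the summands one at a time, split them further, and ignore orthogonal summands on which $Q$ vanishes.

\medskip
\emph{Roots that are not ramified symmetric.}
If $\alpha$ is asymmetric, choose bases in which $2h_\alpha$ is $y_1z_1+\dots+y_{n_\alpha}z_{n_\alpha}$. This gives $n_\alpha$ spaces of type (1) in Lemma \ref{lem:models}, with $u=u_\alpha$. If $\alpha$ is unramified symmetric, an orthogonal basis for $h'_\alpha$ gives $n_\alpha$ spaces of type (2). In both cases the orbit of $\alpha$ contributes $\sgn_\alpha(\gamma)^{n_\alpha}$. Now $e_\alpha\delta_{\alpha_0}$ equals $e(\alpha/\alpha_0)$ if $\alpha_0$ is ramified symmetric, and $0$ otherwise. By Lemma \ref{lem:rank}, the product of the contributions over $R'/\Sigma$ is
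\[
\epsilon_{\flat,0}(\gamma)\,\epsilon_{\sharp,x}(\gamma).
\]

\medskip
\emph{Ramified symmetric roots.}
Such a root contributes $1$ if $u_\alpha=1$, so assume $\alpha\in R_\gamma$. By Corollary \ref{cor:odd} we have $e(\alpha/\alpha_0)=2j+1$ for an integer $j$, and $\delta=\delta_{\alpha_0}$ equals $(2j+1)/e_\alpha$.

For non-zero $Y\in\fg_\alpha(F_\alpha)$ the element $z=B_\alpha(Y,\sigma_\alpha Y)$ lies in $F_{\pm\alpha}^\times$, and rescaling $Y$ multiplies it by an arbitrary norm from $F_\alpha^\times$. Since $F_\alpha/F_{\pm\alpha}$ is ramified, we can choose $Y$ so that $z$ is a unit. Let $\bar z\in k_\alpha^\times$ be its residue. Then $d(Y)=s+\delta/2$ by \eqref{eq:ordB}, and
\[
h'_\alpha(Y,Y)=e_\alpha\bar z\ne0.
\]
The jumps in $[s,s+\delta]$ are therefore $s+\delta/2+i/e_\alpha$ for $-j\le i\le j$. By Lemma \ref{lem:rank}, the quotient of $W_\alpha$ by the radical of $h'_\alpha$ has dimension $2j+1$, and the vectors of depth greater than $s+\delta/2$ form a subspace of it of dimension $j$. By \eqref{eq:ordB} this subspace is totally isotropic and orthogonal to $Y$. Hence the quotient is the orthogonal sum of the line $k_\alpha Y$ and $j$ hyperbolic planes.

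Parts (1) and (3) of Lemma \ref{lem:models} now show that the orbit of $\alpha$ contributes
\begin{equation}\label{eq:ram}
\sgn_{k_\alpha}(-1)^j\cdot(-1)^{[k_\alpha:k]+1}\sgn_{k_\alpha}(e_\alpha\bar z).
\end{equation}
By \eqref{eq:b} we have $b_{\alpha_0}=y\,\sigma_{\alpha_0}(y)$ for some $y\in F_{\alpha_0}^\times\subset F_\alpha^\times$. Since $\sigma_\alpha$ restricts to $\sigma_{\alpha_0}$, this gives $\kappa_\alpha(b_{\alpha_0})=1$. The definitions of $B_\alpha$ and of the toral invariant then yield
\[
\sgn_{k_\alpha}(\bar z)=\kappa_\alpha(z)=\sgn_{k_\alpha}\bigl(\ell_{p'}(\alpha^\vee)\bigr)\,f_{(G,T)}(\alpha).
\]
Thus the product of \eqref{eq:ram} over $R_\gamma/\Gamma$ is
\[
\epsilon_{\flat,2}(\gamma)\,\epsilon_{\flat,1}(\gamma)\,\epsilon_f(\gamma).
\]
Multiplying the contributions of the two kinds of roots proves the theorem.
\end{proof}

\end{document}
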